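\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{{\bf R}}
\newcommand{\D}{\mathrm D}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\bd}{bd}
\DeclareMathOperator{\lip}{lip}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{Sharp approximation of functions on stratified sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study approximation by functions whose gradients are tangent to the strata of a given set. For every semi-algebraic or subanalytic stratification, the approximating functions can be taken of class $C^{1,1}$, with an arbitrarily small increase of the Lipschitz modulus. In an arbitrary o-minimal structure they can be taken of class $C^{1,\alpha}$ for all $\alpha<1$, and $\alpha=1$ is always attainable if and only if the structure is polynomially bounded. For general stratifications we obtain the same Lipschitz bound, and a necessary and sufficient condition for achieving it with $C^1$ functions.
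\end{abstract}

\section{Introduction}
Suppose that a closed set $Q\subset\R^n$ is partitioned into manifolds. Call a function $g$ on $\R^n$ \emph{tangential} if
\[
\nabla g(x)\in T_xM\quad\text{for every stratum $M$ and every }x\in M.
\]
This is the form that the Neumann condition takes on a singular set. Drusvyatskiy and Larsson \cite{DL} proved that every continuous function $f$ is a uniform limit of tangential functions, provided that the strata are of class $C^2$. Their approximations $g$ are differentiable, are of class $C^1$ under Whitney's condition~(a), and satisfy $\lip g\le 11^{m+1}\lip f$, where $m$ is the depth of the stratification. To go beyond $C^1$ they assume \emph{normal flatness}, which already fails for simple semi-algebraic stratifications. Three questions remain. What is the right Lipschitz bound? What condition does $C^1$ approximation really require? How smooth can $g$ be on the sets met in practice?

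Related density results for Sobolev spaces are due to Droniou \cite{Dr} and, for subanalytic manifolds, to Valette \cite{Va}. Valette constructs Lipschitz partitions of unity that are smooth and satisfy the Neumann condition along the smooth part of the boundary. He also shows that $C^2$ functions with this property need not be dense, even on a subanalytic Lipschitz domain. Tangential $C^1$ functions are used as test functions for Dirichlet forms in \cite{La}. For definable approximation with nearly the same Lipschitz modulus, but without the tangency condition, see \cite{NVV}. To our knowledge, the best regularity of tangential approximations on subanalytic sets has been known only to be at least $C^1$ and less than $C^2$.

We show that it is $C^{1,1}$, and we settle the corresponding question, on the H\"older scale, in every o-minimal structure. We also replace $11^{m+1}\lip f$ by $\lip f+\eta$ for any $\eta>0$, allow $C^1$ strata, and replace Whitney's condition by one that is necessary as well as sufficient for this bound.

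The $C^{1,1}$ result rests on estimates for vector fields of the kind that underlie the Lipschitz stratifications of Mostowski \cite{Mo}, whose existence was extended to real settings in \cite{Pa,NV,HY}. That theory does not produce gradient fields, and it is unavailable when the exponential function is definable. We give a direct proof of the estimate we need, valid in all o-minimal structures, and then use Whitney's extension theorem to correct the gradient on one sheet of the set at a time.

Section~\ref{S:main} states the results. Section~\ref{S:it} treats general stratifications, and Section~\ref{S:def} treats definable ones. Section~\ref{S:ex} shows by examples that the results are sharp, and Section~\ref{S:app} gives an application to integration by parts.

\section{Basic notation and summary of main results}\label{S:main}
A \emph{manifold} is an embedded $C^1$ submanifold $M\subset\R^n$, not necessarily connected. Its tangent and normal spaces are $T_xM$ and $N_xM$, and $\Pi_x$, $\Pi_x^\perp$ are the orthogonal projections onto them. The gradient of a function defined on $M$ is taken in $T_xM$. We write $P_M$ for the nearest-point projection, $d(x,K)$ for the distance to a set, and $\lip f\in[0,\infty]$ for the Lipschitz modulus.

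Let $\cA$ be a family of manifolds. A vector field $v$ is \emph{tangent to} $\cA$ if $v(x)\in T_xM$ whenever $x\in M\in\cA$, and a function is \emph{tangential} if its gradient is tangent to $\cA$. Let $\Sigma$ be the closure of the union of the members of dimension less than $n$.

We use the terminology of \cite{DL}. A $C^p$-\emph{stratification} of a closed set is a finite partition into $C^p$ manifolds such that a stratum $L$ meeting the closure of another stratum $M$ is contained in it; we then write $L\prec M$. It is \emph{Whitney (a)-regular} if, whenever $x_i\in M$ tend to $x\in L$, all limits of vectors in $N_{x_i}M$ lie in $N_xL$. It is \emph{normally flat} if for $L\prec M$ we have $P_L=P_L\circ P_M$ on the intersection of a neighborhood of $L$ and a neighborhood of $M$.

The letter $\cR$ denotes one of the following classes of functions on $\R^n$: the class $\mathcal D$ of differentiable, locally Lipschitz functions; $C^p$ with $1\le p\le\infty$; the class $C^{1,1}$ of functions with locally Lipschitz gradient; or the class $C^{1,\log}$ of functions that satisfy
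\[
|\nabla g(x)-\nabla g(y)|\le C|x-y|\log^b\big(9+|x-y|^{-1}\big)
\]
on each compact set, with $C$ and $b$ depending on the set. The last class is contained in $C^{1,\alpha}_{\rm loc}$ for every $\alpha<1$.

\begin{definition}[Sharp approximation]
The family $\cA$ \emph{admits sharp approximation in} $\cR$ if for all continuous $f\colon\R^n\to\R$ and $\varepsilon\colon\R^n\to(0,\infty)$, all $\eta>0$, and all open sets $V_1\supset\supp f$ and $V_2\supset\Sigma$, there is $g\in\cR$ with these properties.
\begin{itemize}[leftmargin=0.5cm]
\item[] {\bf Closeness:} $|f-g|<\varepsilon$ on $\R^n$.
\item[] {\bf Lipschitz bound:} $\lip g\le\lip f+\eta$.
\item[] {\bf Tangency:} $g$ is tangential.
\item[] {\bf Support:} $\supp g\subset V_1$.
\item[] {\bf Agreement:} If $f\in\cR\cap C^1$, then $g=f$ outside $V_2$, and $|\nabla g|\le|\nabla f|+\varepsilon$ on $\R^n$.
\end{itemize}
\end{definition}

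The first theorem strengthens both approximation theorems of \cite[Section~2]{DL}.

\begin{theorem}[General stratifications]\label{T:gen}
Let $\cA$ be a $C^1$-stratification of a closed subset of $\R^n$.
\begin{enumerate}
\item $\cA$ admits sharp approximation in $\mathcal D$.
\item If $\cA$ is Whitney (a)-regular, it admits sharp approximation in $C^1$.
\item If $\cA$ is a normally flat $C^{p+1}$-stratification, it admits sharp approximation in $C^p$, and we may arrange that $g=g\circ P_M$ near each stratum $M$.
\end{enumerate}
\end{theorem}

Whitney's condition cannot simply be deleted from part (2), by Example~\ref{E:wave}. The exact condition involves the subspaces
\[
E_x:=\{v(x):v\in\cV\},
\]
where $\cV$ is the space of continuous vector fields on $\R^n$ tangent to $\cA$.

\begin{theorem}[Criterion for $C^1$ approximation]\label{T:crit}
A family of manifolds admits sharp approximation in $C^1$ if and only if every Lipschitz curve $\gamma\colon[0,1]\to\R^n$ satisfies $\gamma'(t)\in E_{\gamma(t)}$ for almost every $t$.
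\end{theorem}

For our principal result, fix an o-minimal structure on the real field \cite{vdD,DM}. It is \emph{polynomially bounded} if every definable function of one variable has at most polynomial growth at infinity. The semi-algebraic sets and the globally subanalytic sets form such structures. A family of manifolds is \emph{locally definable} if each open ball meets only finitely many of its members, and meets them in definable sets. Locally finite subanalytic stratifications are examples. No Whitney or frontier condition is required.

\begin{theorem}[Optimal smoothness on definable sets]\label{T:def}\hfill
\begin{enumerate}
\item Every locally definable family of manifolds admits sharp approximation in $C^{1,\log}$.
\item If the structure is polynomially bounded, every such family admits sharp approximation in $C^{1,1}$.
\item If the structure is not polynomially bounded, there is a closed definable set in $\R^3$ for which tangential $C^{1,1}$ functions fail to be uniformly dense, whatever the stratification. There is an algebraic surface in $\R^3$ for which the same is true of $C^2$ functions.
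\end{enumerate}
\end{theorem}

As noted above, the failure of $C^2$ approximation was first observed in \cite{Va}. In part (1), at least one power of the logarithm is needed (Example~\ref{E:exp}); we do not determine the best power.

\section{The iterative construction on general stratifications}\label{S:it}
The construction proceeds stratum by stratum, as in \cite{DL}. Instead of interpolating in a tubular neighborhood, we prescribe the derivative of a correction, extend it by Whitney's theorem, and truncate its values.

\subsection{Localization}
\begin{lemma}[Reduction to a ball]\label{L:loc}
Suppose that for every open ball $B$, every $f\in\cR\cap C^1$ and every $\delta>0$, there is $g\in\cR$ that is tangential on $B$ and satisfies
\begin{equation}\label{eq:loc}
|g-f|\le\delta,\qquad|\nabla g|\le|\nabla f|+\delta
\end{equation}
on $B$. Then $\cA$ admits sharp approximation in $\cR$. The same holds if tangency at $x\in M$ is taken to mean that $g=g\circ P_M$ near $x$.
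\end{lemma}

\begin{proof}
In either sense, tangency is a local property, and it is inherited by smooth functions of finitely many tangential functions. We may assume $\varepsilon\le\eta$.

First let $f\in\cR\cap C^1$, and put $V=V_1\cap V_2$. Cover $\R^n$ by balls $B_k$, $k\ge1$, such that the concentric balls $3B_k$ are locally finite and each lies in $V$, in $\R^n\setminus\Sigma$, or in $\R^n\setminus\supp f$. Take a smooth function equal to $1$ on $B_k$ and to $0$ outside $2B_k$, and approximate it within $1/4$ on $3B_k$ by a function $b_k\in\cR$ tangential there. Let $\theta$ be smooth, zero on $(-\infty,1/4]$ and positive elsewhere. Restricting $\theta\circ b_k$ to $3B_k$, extending by zero and normalizing, we get a tangential partition of unity $\psi_k\in\cR$ with $\supp\psi_k\subset3B_k$.

If $3B_k\subset V$, let $g_k$ be the function given by the hypothesis on $3B_k$, with $\delta=\delta_k$. Otherwise $f$ is already tangential on $3B_k$, and we put $g_k=f$. Then $g=\sum\psi_kg_k$ is tangential, $\supp(g-f)\subset V$, and
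\[
\nabla g=\sum\psi_k\nabla g_k+\sum(g_k-f)\nabla\psi_k .
\]
All the required properties follow once $\delta_k(1+|\nabla\psi_k|)\le2^{-k-1}\varepsilon$ on $3B_k$.

If $f$ is only continuous, first replace it by $f_0=\sum\phi_k\,(f*\rho_k)$, where $\phi_k$ is a smooth partition of unity with compact supports and the $\rho_k$ are sufficiently concentrated mollifiers. The same formula for the gradient shows that we can achieve $\lip f_0\le\lip f+\eta/2$, along with $|f-f_0|<\varepsilon/2$ and $\supp f_0\subset V_1$. Then apply the above to $f_0$ with $\varepsilon/2$ and $\eta/2$.
\end{proof}

\subsection{Extension and truncation}
We use the following cases of Whitney's extension theorem \cite{Wh,Gl}; see also \cite[Chapter~VI]{St}. Let $K$ be relatively closed in an open set $\Omega$, and let $w\colon K\to\R^n$ be continuous.
\begin{itemize}
\item[(W1)] If $\langle w(x),y-x\rangle=o(|y-x|)$ as $x,y\in K$ tend to a common point of $K$, then there is $u\in C^1(\Omega)$ with $u=0$ and $\nabla u=-w$ on $K$.
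\item[(W2)] Suppose that $K$ is compact, $\Omega=\R^n$, and $\omega$ is a concave modulus of continuity. If $|w(x)-w(y)|\le\omega(r)$ and $|\langle w(x),y-x\rangle|\le r\omega(r)$ for $x,y\in K$ and $r=|x-y|$, then $u$ can be chosen so that $\nabla u$ has modulus of continuity $C\omega$.
\end{itemize}
The constants in these theorems do not affect our Lipschitz bound, because of the next lemma.

\begin{lemma}[Truncation]\label{L:trunc}
Let $K$ be relatively closed in an open set $\Omega$, and let $g,u\in C^1(\Omega)$ satisfy $u=0$ and $|\nabla g+\nabla u|\le|\nabla g|$ on $K$. For every continuous $\varepsilon\colon\Omega\to(0,\infty)$ there is a function $\tilde u$, equal to $u$ near $K$, with
\[
|\tilde u|\le\varepsilon,\qquad|\nabla g+\nabla\tilde u|\le|\nabla g|+\varepsilon\quad\text{on }\Omega.
\]
It has the form $\tilde u(x)=H(x,u(x))$, with $H$ of class $C^\infty$ and $H(x,0)=0$.
\end{lemma}

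\begin{proof}
The open set $U=\{|\nabla g+\nabla u|<|\nabla g|+\varepsilon/2\}$ contains $K$. Choose smooth functions $\psi_k\ge0$ with compact supports in $U$, locally finite in $\Omega$, whose sum is at most $1$ and equals $1$ near $K$. Let $\tau$ be smooth with $|\tau|\le1$, $0\le\tau'\le1$, and $\tau(t)=t$ near $0$. Set $\tilde u=\sum\psi_k\delta_k\tau(u/\delta_k)$, where the $\delta_k>0$ satisfy $\sum\delta_k(\psi_k+|\nabla\psi_k|)\le\varepsilon/2$. Then $\tilde u=u$ near $K$, $|\tilde u|\le\varepsilon$, and
\[
|\nabla\tilde u-\theta\nabla u|\le\varepsilon/2,\qquad\theta:=\sum\psi_k\tau'(u/\delta_k)\in[0,1].
\]
Since $\theta$ vanishes outside $U$, convexity gives $|\nabla g+\theta\nabla u|\le|\nabla g|+\varepsilon/2$.
\end{proof}

\subsection{The induction step}
\begin{proof}[Proof of Theorem~\ref{T:gen}]
List the strata $M_1,\dots,M_N$ in an order extending $\prec$, so that each $K_k=M_1\cup\dots\cup M_k$ is closed. Starting from $g_0=f\in\cR\cap C^1$, we construct $g_k\in\cR$, tangential on $K_k$ and of class $C^1$ off $K_k$, with $|g_k-g_{k-1}|\le\delta$ and $|\nabla g_k|\le|\nabla g_{k-1}|+\delta$. As $\delta$ is arbitrary, Lemma~\ref{L:loc} then finishes the proof. Write $g=g_{k-1}$, $M=M_k$, $K=K_{k-1}$ and $\Omega=\R^n\setminus K$. On $M$ put $w=\Pi^\perp\nabla g$, and note that $\nabla g-w$ is tangent to $M$ and $|\nabla g-w|\le|\nabla g|$.

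(1) The manifold $M$ is closed in $\Omega$, and (W1) applies to $w$ because $w$ is a continuous normal field. Truncate the resulting function with $\varepsilon=\min\{\delta,d(\cdot,K)^2\}$, and extend $\tilde u$ by zero to $K$. It is differentiable at the points of $K$, with gradient zero. Hence $g_k=g+\tilde u$ is differentiable and tangential on $K_k$, and it satisfies the required bounds. Its gradient is locally bounded, so $g_k\in\mathcal D$.

(2) Now $g\in C^1(\R^n)$. Extend $w$ by zero to $K$. Suppose that $x_i\in M$ tend to $x\in L\subset K$ and $w(x_i)\to\bar w$. Then $\bar w\in N_xL$, so
\[
|\bar w|^2=\lim\langle w(x_i),\nabla g(x_i)\rangle=\langle\bar w,\nabla g(x)\rangle=0.
\]
Thus $w$ is continuous on $K_k$. The hypothesis of (W1) holds at points of $K$ because $w$ vanishes there, and at points of $M$ because $M$ is open in $K_k$. Apply (W1) and Lemma~\ref{L:trunc} to $K_k\subset\R^n$, and put $g_k=g+\tilde u$.

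(3) Here we assume inductively that $g=g\circ P_L$ near each $L\subset K$. Choose a neighborhood $U\subset\Omega$ of $M$ on which $P_M$ is of class $C^p$ and $|x-P_M(x)|<d(x,K)$, and which lies in the neighborhoods of $M$ given by normal flatness. If $x\in U$ tends to a point of $L\subset K$, then so does $P_M(x)$. Hence $L\prec M$, and eventually
\[
g(P_M(x))=g(P_L(P_M(x)))=g(P_L(x))=g(x).
\]
Let $\chi\in C^\infty(\Omega)$ be supported in $U$ and equal to $1$ near $M$. Then $u=\chi\cdot(g\circ P_M-g)$ vanishes near $K$, and on $M$ we have $u=0$ and $\nabla u=-w$. Its truncation $\tilde u$ also vanishes near $K$. So $g_k=g+\tilde u$ is of class $C^p$, equals $g$ near $K$, and equals $g\circ P_M=g_k\circ P_M$ near $M$.
\end{proof}

\subsection{The criterion}
We need Smirnov's decomposition theorem \cite{Sm}; see also \cite[Theorem~5.5]{AM}. Suppose that $\xi\,m$ is a compactly supported vector measure, with $m\ge0$ finite and $|\xi|=1$, whose divergence is a finite measure. The theorem provides a measure $\pi$ on Lipschitz curves, with respect to which length is integrable, such that for all bounded Borel fields $\zeta$,
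\begin{equation}\label{eq:sm}
\int\langle\zeta,\xi\rangle\,dm=\iint\langle\zeta(\gamma(t)),\gamma'(t)\rangle\,dt\,d\pi(\gamma).
\end{equation}
Combining it with the Hahn--Banach theorem is a known device in $C^1$ approximation \cite{Sm,FLW}. The final iteration below is in the spirit of \cite{Al}.

\begin{proof}[Proof of Theorem~\ref{T:crit}]
Fix a countable set $\{v_i\}\subset\cV$ that is dense for locally uniform convergence. The vectors $v_i(x)$ are dense in $E_x$, so the orthogonal projection $\Pi^E_x$ onto $E_x$ is Borel in $x$.

{\it Necessity.} A tangential $C^1$ function has $\nabla g(x)\in E_x$. Approximating $f=\langle e,\cdot\rangle$ with $|e|=1$ and passing to the limit gives
\[
\langle e,\gamma(b)-\gamma(a)\rangle\le\int_a^b|\Pi^E_{\gamma(t)}\gamma'(t)|\,dt\qquad(a<b).
\]
Hence $|\gamma'|\le|\Pi^E_\gamma\gamma'|$ almost everywhere, which is the stated condition.

{\it Sufficiency.} Fix a closed ball $B$. We claim that for every continuous field $w$ and every $\delta>0$ there are $u\in C^\infty(\R^n)$ and $v\in\cV$ with
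\begin{equation}\label{eq:claim}
|u|\le\delta,\qquad|v|\le|w|,\qquad|w+\nabla u-v|\le\delta\quad\text{on }B.
\end{equation}
The pairs $(u,w+\nabla u-v)$ with $|v|\le|w|$ on $B$ form a convex subset of $C(B)\times C(B;\R^n)$. If the claim fails, there are therefore measures $\mu$ and $\xi\,m$ on $B$ such that
\[
\int u\,d\mu+\int\langle w+\nabla u-v,\xi\rangle\,dm\ge1
\]
for all such $u$ and $v$. Since $u$ ranges over a vector space, the terms containing it cancel. Thus the divergence of $\xi\,m$ is $\mu$, and $\int\langle w-v,\xi\rangle\,dm\ge1$. Taking $\zeta=\xi-\Pi^E\xi$ in \eqref{eq:sm} shows that $\xi(x)\in E_x$ for $m$-almost every $x$.

It follows that $|w|\xi$ can be approximated in $L^1(m)$ by finite sums $\sum{\bf 1}_{A_i}v_i$ with Borel sets $A_i$. Replacing the indicators by continuous functions gives approximations in $\cV$. Projecting their values onto the ball of radius $|w(x)|$ keeps them in $\cV$ and does not increase the error. In the limit we obtain $\int(\langle w,\xi\rangle-|w|)\,dm\ge1$, which is absurd. This proves the claim.

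Now let $f\in C^1$ and $w_0=\nabla f$. For $k\ge0$, apply \eqref{eq:claim} to $w_k$ with $2^{-k-1}\delta$, and put $w_{k+1}=w_k+\nabla u_k-v_k$, where $u_k,v_k$ now denote the resulting pair. Since $|\nabla u_k|\le|w_{k+1}|+2|w_k|$, the series $g=f+\sum u_k$ converges in $C^1(B)$. We have $\nabla g=\sum v_k$, so $g$ is tangential in the interior of $B$ and satisfies \eqref{eq:loc}. Multiplying by a cut-off function verifies the hypothesis of Lemma~\ref{L:loc} on any smaller ball.
\end{proof}

\section{Definable stratifications}\label{S:def}
We prove parts (1) and (2) of Theorem~\ref{T:def} together. Set
\[
\begin{array}{lll}
\ell(t)=1,&\cR=C^{1,1}&\text{if the structure is polynomially bounded},\\
\ell(t)=\log(9+1/t),&\cR=C^{1,\log}&\text{otherwise}.
\end{array}
\]
In the second case the exponential function is definable, by Miller's theorem \cite{Mi}. So in both cases
\[
\sigma(t):=t\,\ell(t)^2,\qquad\sigma(0):=0,
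\]
is definable, continuous and increasing.

The symbol $\Lambda$ stands for a function of the form $C\ell^b$, with constants $C,b\ge0$ that may change from line to line. In the polynomially bounded case it is just a constant. Each $\Lambda$ is nonincreasing, $\Lambda(cr)$ is comparable to $\Lambda(r)$ for fixed $c>0$, and $r\Lambda(r)$ is comparable to a concave modulus of continuity. A vector field $v$ on a compact set is \emph{regular} if, for some $\Lambda$,
\[
|v(x)-v(y)|\le r\Lambda(r)\quad\text{whenever }|x-y|\le r.
\]
Thus $\cR$ consists of the functions whose gradients are regular on compact sets.

We use freely cell decomposition, definable choice, and the inequality $\dim(\cl A\setminus A)<\dim A$ for the frontier of a nonempty definable set \cite{vdD,DM}. A \emph{decomposition} is a finite partition into definable manifolds. A field tangent to a decomposition is tangent to any coarser one.

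\subsection{A gradient bound}
A $j$-dimensional \emph{sheet} is, up to a permutation of coordinates, the image of a definable $C^2$ map $\Phi(z)=(z,\phi(z))$ on an open set $U\subset\R^j$, with $\|\D\Phi\|\le L$ for some constant $L$. If $X$ is bounded and definable of dimension $j\ge1$, there is a compact definable $Z\subset\cl X$ of dimension less than $j$ such that $X\setminus Z$ is a finite disjoint union of $j$-dimensional sheets whose frontiers lie in $Z$. This is standard (compare \cite{Ku}): sort the smooth points according to the coordinate $j$-plane onto which the tangent space projects with the largest Jacobian, and apply cell decomposition to each part. The set $Z$ may be enlarged. For each of these sheets,
\begin{equation}\label{eq:ball}
z\in U,\quad|z'-z|<d(\Phi(z),Z)/L\quad\Longrightarrow\quad z'\in U,
\end{equation}
since along a segment leaving $U$ the map $\Phi$ converges to a point of $Z$.

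In the polynomially bounded case, the next lemma is a variant of a gradient estimate in \cite{HY}.

\begin{lemma}[Gradient bound]\label{L:grad}
Let $A$ be a bounded definable manifold of dimension $j\ge1$, and let $(G_s)$ be a uniformly bounded definable family of functions on $A$. There are a constant $C$ and a definable family of nonempty compact sets $Z_s\subset\cl A$, of dimension less than $j$, such that $G_s$ is of class $C^1$ on $A\setminus Z_s$ and
\begin{equation}\label{eq:grad}
|\nabla G_s(x)|\le C\,\frac{\sigma(|G_s(x)|)}{d(x,Z_s)}\qquad(x\in A\setminus Z_s).
\end{equation}
\end{lemma}

\begin{proof}
Consider first a uniformly bounded definable family of functions $h_c$ on bounded sets $I_c\subset\R$. There is a definable family of finite sets $J_c\supset\bd I_c$ such that, on each component of $I_c\setminus J_c$, the function $h_c$ is of class $C^1$ and of constant sign (possibly zero), and $h_c'$ is monotone and of constant sign. Integrating $h_c'$ from $t$ in the direction in which $|h_c'|$ increases gives
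\begin{equation}\label{eq:one}
|h_c'(t)|\,d(t,J_c)\le2\sup|h_c|.
\end{equation}
We claim that, after enlarging $J_c$,
\begin{equation}\label{eq:two}
|h_c'(t)|\,d(t,J_c)\le C\sigma(|h_c(t)|).
\end{equation}
Only intervals on which $h_c\ne0$ matter. If $\ell$ is the logarithm, apply \eqref{eq:one} to the bounded family $1/\ell(|h_c|)$, whose derivative has absolute value $|h_c'|/\big((1+9|h_c|)\sigma(|h_c|)\big)$. If the structure is polynomially bounded, we use the preparation theorem of van den Dries and Speissegger \cite{DS}. It partitions the $(c,t)$-space into finitely many definable sets, on each of which
\[
h_c(t)=a(c)\,|t-\theta(c)|^\lambda\,u_c(t),\qquad|u_c-1|\le1/2,
\]
with $a,\theta,u$ definable and $\lambda$ constant. Add to $J_c$ the points $\theta(c)$ and the boundary points of the fibers of these sets. Then \eqref{eq:two} follows from $h_c'/h_c=\lambda/(t-\theta(c))+u_c'/u_c$ and \eqref{eq:one} for $u_c$.

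Now split $A$ into sheets and an exceptional set $Z$. For each sheet, apply \eqref{eq:two} to $G_s\circ\Phi$ on all lines parallel to a coordinate axis of $\R^j$. The finite sets obtained have a definable union of dimension less than $j$; call its points marked. Let $Z_s$ be the closure of the union of $Z$, the images of the marked points that lie in $U$, and the set where $G_s$ is not $C^1$. On each axis-parallel line through $z$, the nearest marked point is at distance at least $d(\Phi(z),Z_s)/L$, by \eqref{eq:ball} and the bound on $\D\Phi$. So \eqref{eq:two} bounds every partial derivative of $G_s\circ\Phi$ as required.
\end{proof}

\subsection{An estimate for tangent vector fields}
Lemma~\ref{L:grad} loses a factor $1/d(x,Z_s)$. We now show that this loss essentially disappears for derivatives along regular fields tangent to a suitable decomposition. In the polynomially bounded case, bounds of this type are central in \cite{Pa,NV}.

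\begin{proposition}[Main estimate]\label{P:key}
Let $M\subset\R^n$ be a bounded definable manifold, $F$ a bounded definable $C^1$ function on $M$, and $Y\subset\R^n$ a compact definable set. There is a decomposition $\cB$ of $Y$ with the following property. For every regular field $v$ on $Y$ tangent to $\cB$ there is $\Lambda$ such that
\begin{equation}\label{eq:key}
|\langle\xi,v(p)\rangle|\le\Lambda(r)\big(|\lambda|\,\sigma(|F(x)|)+r|\xi|\big)
\end{equation}
whenever $x\in M$, $p\in Y$, $r>0$, $|x-p|\le r$, $\lambda\in\R$ and $\xi\in\lambda\nabla F(x)+N_xM$.
\end{proposition}

\begin{proof}
We use induction on $j=\dim Y$, for all pairs $(M,F)$ at once. If $Y$ is finite, then $v=0$. Let $j\ge1$ and $M\neq\emptyset$, and choose a $j$-dimensional definable manifold $A$, open in $Y$, with $\dim(Y\setminus A)<j$. Call a triple $(x,\lambda,\xi)$ \emph{admissible at} $p\in A$ if
\[
x\in M,\quad\xi\in\lambda\nabla F(x)+N_xM,\quad|\lambda|\,\sigma(|F(x)|)\le1,\quad|\xi|\,\sigma(|x-p|)\le1.
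\]
Let $\Xi_p$ be the set of orthogonal projections onto $T_pA$ of the vectors $\xi$ in such triples. It contains $0$.

{\it Step 1 (an identity).} To a definable map $\chi$ from an open subset of $A$ into $M$ we attach $n+1$ bounded functions: $F\circ\chi$ and the coordinates of $\chi(p)-p$. Suppose they are of class $C^1$ near $p$. Let $\tau\in T_pA$, and let $(\chi(p),\lambda,\xi)$ be admissible at $p$. Since $\partial_\tau\chi$ is tangent to $M$,
\[
\langle\xi,\tau\rangle=\lambda\,\partial_\tau(F\circ\chi)-\langle\xi,\partial_\tau(\chi-\mathrm{id})\rangle.
\]
Consequently,
\begin{equation}\label{eq:att}
|\partial_\tau G|\le\kappa\,\sigma(|G(p)|)\text{ for all attached }G\quad\Longrightarrow\quad|\langle\xi,\tau\rangle|\le(n+1)\kappa.
\end{equation}

{\it Step 2 (generic boundedness).} We show that the definable set of points $p$ with $\Xi_p$ unbounded has dimension less than $j$. Otherwise it contains a nonempty definable open subset $A'$ of $A$. For $p\in A'$ and $0<s<1$, choose definably an admissible triple, with first entry $\chi_s(p)$, whose vector has a projection of length at least $1/s$. Apply Lemma~\ref{L:grad} to the $n+1$ families attached to $\chi_s$, and let $Z_s$ be the union of the exceptional sets. By \eqref{eq:att}, we have $1/s\le C/d(p,Z_s)$ for $p\in A'\setminus Z_s$. Hence $d(p,Z_s)\le Cs$ on $A'$. The definable set $\{(p,s):0<s<1,\ p\in Z_s\}$ has dimension at most $j$, and its frontier contains $A'\times\{0\}$, of dimension $j$. This is a contradiction. Shrinking $A$, we may thus assume that every $\Xi_p$ is bounded.

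{\it Step 3 (the decomposition).} Choose in $\Xi_p$ a basis of its linear span whose parallelepiped has at least half the supremum of the possible volumes. By Cramer's rule, every element of $\Xi_p$ is a combination of this basis with coefficients in $[-2,2]$. Adding zero vectors if necessary, we obtain $j$ admissible triples at $p$ whose projected vectors have the same property. Choose such triples definably, and let $\chi_1,\dots,\chi_j\colon A\to M$ be their first entries.

Let $\mathcal G$ be the finite set of functions attached to these maps. By Lemma~\ref{L:grad}, there is a nonempty compact definable $Z\subset Y$ of dimension less than $j$, containing $Y\setminus A$, such that each $G\in\mathcal G$ is of class $C^1$ on $Y\setminus Z$ and satisfies \eqref{eq:grad} with $Z_s=Z$. Apply the induction hypothesis, with $Z$ in place of $Y$, to the pair $(M,F)$ and to each pair $(Y\setminus Z,G)$ with $G\in\mathcal G$. Let $\cB$ consist of $Y\setminus Z$ and a common refinement of the resulting decompositions of $Z$.

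{\it Step 4 (the estimate).} Let $v,x,p,r,\lambda,\xi$ be as in the statement, with $\xi\ne0$. Let $q$ be a point of $Z$ nearest to $p$, and put $s=|p-q|$. If $s\le r$, then $|x-q|\le2r$ and $|v(p)-v(q)|\le r\Lambda(r)$, so \eqref{eq:key} follows from the induction hypothesis for $(M,F)$ at $q$.

Suppose that $s>r$. For $G\in\mathcal G$, the regularity of $v$, the induction hypothesis for $(Y\setminus Z,G)$ and \eqref{eq:grad} give
\begin{align*}
|\langle\nabla G(p),v(p)\rangle|&\le|\langle\nabla G(p),v(q)\rangle|+s\Lambda(s)|\nabla G(p)|\\
&\le\Lambda(s)\big(\sigma(|G(p)|)+s|\nabla G(p)|\big)\le\Lambda(s)\,\sigma(|G(p)|).
\end{align*}
Since $v(p)\in T_pA$, we may apply \eqref{eq:att} with $\tau=v(p)$ to the $j$ chosen triples. By Step~3, it follows that $|\langle\xi',v(p)\rangle|\le\Lambda(s)\le\Lambda(r)$ for every triple $(x',\lambda',\xi')$ admissible at $p$. Our triple becomes admissible when $\lambda$ and $\xi$ are divided by $|\lambda|\sigma(|F(x)|)+\sigma(r)|\xi|$. Absorbing $\ell(r)^2$ into $\Lambda(r)$ yields \eqref{eq:key}.
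\end{proof}

We record the two cases that will be used. For $x\in M$, $p\in Y$ and $|x-p|\le r$,
\begin{align}
|\Pi_x^\perp v(p)|&\le r\Lambda(r),\label{eq:a}\\
|\langle\nabla F(x),v(p)\rangle|&\le\Lambda(r)\big(1+r|\nabla F(x)|\big).\label{eq:b}
\end{align}

\subsection{The induction step}
Parts (1) and (2) of Theorem~\ref{T:def} follow from Lemma~\ref{L:loc} and the next proposition, applied to the intersections with a ball of the members of dimension less than $n$.

\begin{proposition}[Correction one sheet at a time]\label{P:step}
Let $\cA$ be a finite family of definable manifolds contained in a compact definable set $X\subset\R^n$. For every $f\in\cR$ and $\delta>0$ there is a tangential $g\in\cR$ satisfying \eqref{eq:loc} on $\R^n$.
\end{proposition}

\begin{proof}
We use induction on $j=\dim X$. If $X$ is finite, apply (W2) with $w=\nabla f$ on $X$, and then Lemma~\ref{L:trunc}. Let $j\ge1$.

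{\it Step 1 (preparation).} Write $X\setminus Z$ as a disjoint union of sheets $S_1,\dots,S_N$ with frontiers in $Z$. The entries of the tangent projection $\Pi_x$ are bounded definable $C^1$ functions on each sheet. By Lemma~\ref{L:grad}, we may enlarge $Z$ so that
\begin{equation}\label{eq:curv}
\|\D\Pi_x\|\le C/d(x,Z)\qquad(x\in X\setminus Z).
\end{equation}
The sets $Y_m=Z\cup S_1\cup\dots\cup S_{m-1}$ are compact. Let $\cB_m$ be the decomposition of $Y_m$ given by Proposition~\ref{P:key} for $M=S_m$ and $F=0$. Put $\cA'=\cA\cup\cB_1\cup\dots\cup\cB_N$.

Take a decomposition of $X$ in which $Z$, each sheet and each member of $\cA'$ is a union of pieces. Let $Z^*\supset Z$ be the closure of the union of its pieces of dimension less than $j$. At a point outside $Z^*$, any member of $\cA'$ has the same tangent space as the sheet through that point. Choose a decomposition $\cB^*$ of $Z^*$ such that the intersection of $Z^*$ with each member of $\cA'$ is a union of pieces. Choose it also to refine the decompositions given by Proposition~\ref{P:key} for $Y=Z^*$, for each $M=S_m$, and for each entry $F$ of $\Pi$.

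By construction, a field tangent to $\cB^*$ and to $S_1,\dots,S_{m-1}$ is tangent to $\cB_m$. A field tangent to $\cB^*$ and to all the sheets is tangent to $\cA$.

Since $\dim Z^*<j$, the induction hypothesis lets us make $f$ tangential for $\cB^*$, with errors as small as we wish. It remains to treat the sheets in turn. Suppose that $g\in\cR$ and that $v=\nabla g$ is tangent to $\cB^*$ and to $S_1,\dots,S_{m-1}$. Put $S=S_m$ and $K=Z^*\cup Y_m$, and define $w$ on the compact set $K\cup S$ by
\[
w=\Pi^\perp v\ \text{ on }S,\qquad w=0\ \text{ on }K.
\]
Estimate \eqref{eq:a} is available for both $Y_m$ and $Z^*$. With the regularity of $v$, it gives
\begin{equation}\label{eq:w}
|w(x)|\le r\Lambda(r)\quad\text{whenever }d(x,K)\le r.
\end{equation}
Letting $r\to0$ shows that the two definitions of $w$ agree on $S\cap K$.

{\it Step 2 (Whitney's conditions).} We claim that for distinct $x,y\in K\cup S$ and $r=|x-y|$,
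\begin{equation}\label{eq:wh}
|w(x)-w(y)|\le r\Lambda(r),\qquad|\langle w(x),y-x\rangle|\le r^2\Lambda(r).
\end{equation}
Let $L\ge1$ be the constant of the sheet $S$. If $d(x,K)\le2Lr$, both inequalities follow from \eqref{eq:w} applied at $x$ and at $y$.

Otherwise $x,y\in S$, and $\rho:=d(x,Z^*)>2Lr$. By \eqref{eq:ball}, the segment joining the projections of $x$ and $y$ lifts to a curve $\gamma\colon[0,1]\to S$ from $x$ to $y$, with $|\gamma'|\le Lr<\rho/2$. Along this curve, \eqref{eq:curv} gives $\|\D\Pi\|\le C/\rho$. Therefore
\begin{equation}\label{eq:near}
\|\Pi_{\gamma(t)}-\Pi_x\|\le Cr/\rho,\qquad|\Pi_x^\perp(y-x)|\le\int_0^1|(\Pi_{\gamma(t)}-\Pi_x)\gamma'(t)|\,dt\le Cr^2/\rho.
\end{equation}
The vector $w(x)$ is normal to $S$, and $|w(x)|\le\rho\Lambda(\rho)\le\rho\Lambda(r)$ by \eqref{eq:w}. This proves the second inequality in \eqref{eq:wh}.

For the first, let $p$ be a point of $Z^*$ nearest to $x$, and put $e=v(p)$. The curve stays within $2\rho$ of $p$. So \eqref{eq:a}, and \eqref{eq:b} for the entries of $\Pi$, give at every point of the curve
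\[
|\Pi^\perp e|\le\rho\Lambda(\rho),\qquad\|\D\Pi[\Pi e]\|\le\Lambda(\rho).
\]
Here $\D\Pi[\tau]$ is the derivative of the matrix $\Pi$ in the direction $\tau$. For tangent vectors $\tau,\tau'$, the vector $\D\Pi[\tau]\tau'$ is the second fundamental form of $S$, which is symmetric in $\tau$ and $\tau'$. Hence
\[
\Big|\frac{d}{dt}\Pi_{\gamma(t)}e\Big|=\big|\D\Pi[\Pi e]\gamma'+\D\Pi[\gamma']\Pi^\perp e\big|\le r\Lambda(\rho),
\]
and so $|(\Pi_y-\Pi_x)e|\le r\Lambda(r)$. Now write
\[
w(x)-w(y)=\Pi_x^\perp(v(x)-v(y))+(\Pi_y-\Pi_x)(v(y)-e)+(\Pi_y-\Pi_x)e.
\]
The first term is at most $r\Lambda(r)$ by regularity. So is the second, by \eqref{eq:near} and $|v(y)-e|\le\rho\Lambda(\rho)$. This proves \eqref{eq:wh}.

{\it Step 3 (the correction).} By (W2), there is $u\in\cR$ with $u=0$ and $\nabla u=-w$ on $K\cup S$. On this set $|\nabla g+\nabla u|\le|\nabla g|$, so Lemma~\ref{L:trunc} applies. The function $g+\tilde u$ belongs to $\cR$. Its gradient equals $v$ on $K$ and $\Pi v$ on $S$, so it is tangent to $\cB^*$ and to $S_1,\dots,S_m$. Allowing an error $\delta/(N+1)$ in the initial step and for each sheet completes the proof.
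\end{proof}

\section{Sharpness of the results}\label{S:ex}
In the examples below, subscripts on $g$ denote partial derivatives.

\begin{example}[The term $\eta$ is needed]
Let $Q=\{0\}\subset\R$ and $f(x)=x$, and let $\varepsilon$ tend to zero at infinity. If $\lip g\le1$ and $|f-g|<\varepsilon$, then $f-g$ is nondecreasing and tends to zero at both ends. So $g=f$, which is not tangential.
\end{example}

\begin{example}[Whitney's condition gives no modulus of continuity]\label{E:wave}
Let $0<s_k\le1$ with $2^ks_k\to\infty$. Let $L$ be the $x$-axis in $\R^2$, and let $M$ be the union of the disjoint curves
\[
y=2^{-k}\big(1+\tfrac14\sin(2^ks_kx)\big),\qquad k\ge1.
\]
Then $\{L,M\}$ is a $C^\infty$-stratification of a closed set. Every point of $L$ is a limit of points $(x_k,2^{-k})$ at which the $k$th curve has slope $s_k/4$. If $g$ is tangential, then $g_y=s_kg_x/4$ at these points, while $g_y=0$ on $L$. If $\nabla g$ has local modulus of continuity $C\omega$ and $\omega(2^{-k})/s_k\to0$, it follows that $g$ is constant on $L$.

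For $s_k=1$ this applies to every tangential $C^1$ function. Given any modulus $\omega$, we may instead take $s_k=\min\{1,(\omega(2^{-k})+2^{-k})^{1/2}\}$. Then $s_k\to0$, so the stratification is Whitney (a)-regular, yet tangential functions whose gradients have modulus $C\omega$ are not dense.
\end{example}

The next two examples prove Theorem~\ref{T:def}(3). In each of them, $Q$ is the closure of a union of three smooth surfaces, and $Q$ coincides with each surface near a dense set of its points. So for any stratification of $Q$, the gradient of a tangential $C^1$ function is tangent to all three surfaces. We show that such a function, if too smooth, is constant on a segment of the $z$-axis. The function $f=z$ then cannot be approximated.

\begin{example}[No $C^{1,1}$ approximation without polynomial bounds]\label{E:exp}
If the structure is not polynomially bounded, the set
\[
Q=\{xy=0\}\cup\cl\{y=x^z:\ 0<x<1,\ 1<z<2\}
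\]
is definable by \cite{Mi}. The family $x^z$ is Parusi\'nski's well-known obstruction to Lipschitz stratifications. Suppose that $g$ is tangential and that $\nabla g$ has a local modulus of continuity that is $o(t\log(1/t))$. We have $g_x=0$ on $\{x=0\}$ and $g_y=0$ on $\{y=0\}$. Hence at $(x,x^z,z)$, as $x\to0$,
\[
g_x=o(x|\log x|),\qquad g_y=o(x^z|\log x|).
\]
Tangency to the third surface reads $g_y=zx^{z-1}g_x+x^z(\log x)\,g_z$. Dividing by $x^z\log x$ gives $g_z(0,0,z)=0$ for $1<z<2$.
\end{example}

\begin{example}[No $C^2$ approximation on an algebraic surface]
Let $Q=\{y(y-x)(y-zx)=0\}$, and let $g\in C^2$ be tangential. On a surface $y=a(z)x$, tangency reads $g_y=ag_x+a'xg_z$. Differentiating along the line $x\mapsto(x,a(z)x,z)$ at $x=0$ gives
\[
a'g_z=(1-a^2)g_{xy}+a(g_{yy}-g_{xx})\quad\text{on the $z$-axis}.
\]
The choices $a=0$ and $a=1$ give $g_{xy}=0$ and $g_{yy}=g_{xx}$. The choice $a=z$ then gives $g_z=0$.
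\end{example}

\section{Application: integration by parts}\label{S:app}
In \cite[Section~6]{DL}, normal flatness is used to produce functions that have a bounded Laplacian and no boundary term in Green's formula. Regularity of class $C^{1,1}$ is enough for this, so on subanalytic domains no such assumption is needed.

\begin{corollary}[Green's formula without boundary term]
Let $\Omega\subset\R^n$ be a bounded open set definable in a polynomially bounded o-minimal structure, and let $f\in C_c^\infty(\R^n)$. There are compactly supported $g_k\in C^{1,1}$ such that
\[
\int_\Omega h\,\Delta g_k\,dx=-\int_\Omega\langle\nabla h,\nabla g_k\rangle\,dx\quad\text{for all Lipschitz }h\colon\R^n\to\R,
\]
with $g_k\to f$ uniformly and $\lip g_k\to\lip f$. Moreover, $\int_\Omega|\nabla g_k-\nabla f|^p\,w\,dx\to0$ for every $1\le p<\infty$ and every integrable weight $w\ge0$ on $\Omega$.
\end{corollary}

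\begin{proof}
Apply Theorem~\ref{T:def}(2) to a decomposition of $\bd\Omega$, with $\varepsilon=\eta=1/k$, with $V_1$ bounded, and with $V_2=\{d(\cdot,\bd\Omega)<1/k\}$. The convergence of the Lipschitz moduli follows from the upper bound and lower semicontinuity. The gradients are uniformly bounded and eventually equal $\nabla f$ at each point of $\Omega$, so the last assertion follows by dominated convergence.

The boundary is a bounded definable set of dimension at most $n-1$, so it has finite $\mathcal H^{n-1}$-measure. Hence the Gauss--Green formula holds on $\Omega$ for the Lipschitz field $h\nabla g_k$ \cite[4.5.6, 4.5.11]{Fe}. Near $\mathcal H^{n-1}$-almost every boundary point, $\bd\Omega$ coincides with one $(n-1)$-dimensional piece of the decomposition. The measure-theoretic normal there is zero or normal to that piece, so it is orthogonal to $\nabla g_k$. The boundary term therefore vanishes.
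\end{proof}

\end{document}
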